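\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\dbar}{\overline\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hb}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Closed range for $\dbar$ in $\CP^n$]{Closed Range for $\dbar$ and Boundary Regularity of Pseudoconvex Domains in $\CP^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $L^2$ range of $\dbar$ on pseudoconvex domains in $\CP^n$. Contrary to a recently published theorem, the range is closed for $(2,1)$-forms on the Hartogs triangle in $\CP^2$. We give a domain on which closed range does fail, in every bidegree where failure is possible. We then ask how much boundary regularity the $L^2$ existence theorem needs. A continuous boundary is enough in $\CP^2$, but not in $\CP^n$ for $n\ge3$. For $n\ge4$ the known Lipschitz condition is optimal: closed range can fail for every weaker modulus of continuity.
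\end{abstract}
\maketitle

\noindent{\sc Mathematics Subject Classification} (2020): 32W05, 32U40, 35N15.

\smallskip
\noindent{\sc Keywords}: Cauchy--Riemann operator, closed range, Hartogs triangle, complex projective space, positive closed current.

\section{Introduction}

H\"ormander \cite{Ho} proved that $\dbar$ is solvable in $L^2$ on every bounded pseudoconvex domain in $\C^n$, however irregular its boundary. In projective space the boundary matters.

Let $n\ge2$ and let $\Omega\subsetneq\CP^n$ be a pseudoconvex domain. We use the Fubini--Study metric and the weak maximal closure of $\dbar$. For $q\ge1$ put
$$H^{p,q}_{L^2}(\Omega)=\frac{\{f\in L^2_{p,q}(\Omega)\mid \dbar f=0\}}{\{f\in L^2_{p,q}(\Omega)\mid f=\dbar u,\ u\in L^2_{p,q-1}(\Omega)\}}.$$
This space is Hausdorff exactly when $\dbar$ has closed range in $L^2_{p,q}(\Omega)$. The following result is due to Henkin and Iordan \cite{HI} for $C^2$ boundaries. The Lipschitz case rests on work of Berndtsson--Charpentier \cite{BC} and Harrington \cite{Ha}; see \cite{FS} and \cite[Theorem 2.9]{Sh}.

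\begin{theorem}[\textbf{Lipschitz Boundary}]\label{th:Lip}
If $b\Omega$ is Lipschitz, then $H^{p,q}_{L^2}(\Omega)=0$ for all $p$ and all $q\ge1$.
\end{theorem}

J.~Chen \cite{Ch} recently proved that $H^{1,1}_{L^2}$ vanishes on the Hartogs triangles, and that $H^{p,1}_{L^2}$ can be infinite dimensional for $p\ge2$. Takakura \cite{Ta} then settled the bidegrees $p\le q$ on arbitrary domains.

\begin{theorem}[\textbf{Takakura 2026}]\label{th:Tak}
If $p<q$, then $H^{p,q}_{L^2}(\Omega)=0$. For $p\ge1$, the space $H^{p,p}_{L^2}(\Omega)$ is $\C$ if $\CP^n\setminus\Omega$ is locally polar, and is zero otherwise.
\end{theorem}

So closed range can fail only if $1\le q<p$. The main theorem of Shaw \cite[Theorem 5.1]{Sh}, which is quoted in \cite{Ch,Ta}, asserts that it fails for $(2,1)$-forms on the Hartogs triangles in $\CP^2$. That assertion is incorrect: we prove in Theorem \ref{th:Hartogs} that the range there is closed. The phenomenon it was meant to exhibit is nevertheless real.

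\begin{theorem}[\textbf{Arbitrary Boundary}]\label{th:A}
For every $n\ge2$ there is a domain $\Omega\subset\CP^n$, biholomorphic to the polydisc, such that $H^{p,q}_{L^2}(\Omega)$ is non-Hausdorff for all $1\le q<p\le n$. In $\CP^2$, the domain $\{z\in\C^2\mid\Re(z_1z_2)>0\}$ is both pseudoconvex and pseudoconcave, and its $H^{2,1}_{L^2}$ is non-Hausdorff.
\end{theorem}

A non-Hausdorff example in a different ambient manifold was found by Chakrabarti and Shaw \cite{CS}.

Our main results concern how regular such an example can be. We say that $b\Omega$ is \emph{continuous} if, near each boundary point, $\Omega=\{x_{2n}>\phi(x')\}$ with $\phi$ continuous. Here $(x',x_{2n})$ are the real coordinates of some holomorphic chart. We say that $b\Omega$ has \emph{modulus} $\mu$ if, in addition, $|\phi(x')-\phi(x'')|\le C\mu(|x'-x''|)$.

\begin{theorem}[\textbf{Continuous Boundary}]\label{th:B}
Let $0\le p\le n$ and $1\le q\le n$.
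\begin{enumerate}
\item Let $\Omega\subset\CP^n$ be pseudoconvex with continuous boundary. Then $H^{p,q}_{L^2}(\Omega)$ is zero if $p-q<n/2$. It is Hausdorff and finite dimensional if $p-q=n/2$.
\item If moreover $n=2$, then $H^{p,q}_{L^2}(\Omega)=0$ in all these bidegrees.
\item If $p-q\ge2n/3$, there is a pseudoconvex domain $\Omega\subset\CP^n$ with continuous boundary such that $H^{p,q}_{L^2}(\Omega)$ is non-Hausdorff.
\end{enumerate}
\end{theorem}

\begin{theorem}[\textbf{Optimality of the Lipschitz Condition}]\label{th:C}
Let $n\ge4$, and let $\mu$ be any modulus of continuity with $\mu(t)/t\to\infty$ as $t\to0$. There is a pseudoconvex domain $\Omega\subset\CP^n$ whose boundary has modulus $\mu$, and is Lipschitz off one projective line, such that $\dbar:L^2_{n,0}(\Omega)\to L^2_{n,1}(\Omega)$ does not have closed range.
\end{theorem}

Thus ``Lipschitz'' can be replaced by ``continuous'' in Theorem \ref{th:Lip} if and only if $n=2$. For $n\ge4$ it cannot even be replaced by ``H\"older of every exponent less than one.'' We do not settle the H\"older case in $\CP^3$, nor the range $n/2<p-q<2n/3$.

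The paper is organized as follows. In section \ref{sec:L2} we reduce to $(n,k)$-forms and show that failure of closed range produces a positive closed current on $b\Omega$. Section \ref{sec:H} treats the Hartogs triangles. Parts (1) and (2) of Theorem \ref{th:B} are proved in section \ref{sec:cont}, and all the examples are constructed in section \ref{sec:non}. Section \ref{sec:open} lists the remaining questions.

\section{$L^2$ theory for $\dbar$ on pseudoconvex domains in $\CP^n$}\label{sec:L2}

Let $\omega=i\partial\dbar\log|Z|^2$. By the theorem of Fujita and Takeuchi \cite{Tk}, every pseudoconvex domain $\Omega\subsetneq\CP^n$ is Stein. Recall two standard facts. The range of $\dbar$ is closed if and only if every $f$ in it has a solution with $\|u\|\le C\|f\|$. It is closed if the cohomology is finite dimensional.

\subsection{Reduction to $(n,k)$-forms}

\begin{lemma}\label{le:red}
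For $p<n$ and $q\ge1$, the topological vector spaces $H^{p,q}_{L^2}(\Omega)$ and $H^{p+1,q+1}_{L^2}(\Omega)$ are isomorphic. Hence $H^{p,q}_{L^2}(\Omega)=0$ if $q>p$, and otherwise
$$H^{p,q}_{L^2}(\Omega)\cong H^{n,k}_{L^2}(\Omega),\qquad r=p-q,\quad k=n-r.$$
\end{lemma}

\begin{proof}
Let $\Lambda^p=\Lambda^pT^*\CP^n$. The Euler sequence gives exact sequences
$$0\to\Lambda^{p+1}\to\cO(-p-1)^{\oplus\binom{n+1}{p+1}}\to\Lambda^p\to0 .$$
They split smoothly over the compact manifold $\CP^n$, so they induce long exact sequences of $L^2$ cohomology on $\Omega$. We have $\cO(-p-1)=K_{\CP^n}\otimes\cO(n-p)$, and $\cO(n-p)$ is positive. By the H\"ormander--Demailly theorem \cite[Th\'eor\`eme 4.1, Remarque 4.2]{De}, the middle term has no $L^2$ cohomology in positive degree. So the connecting map is bijective.

This map is induced by a bounded operator $B$ of order zero on closed forms. The map $(f,v)\mapsto Bf+\dbar v$, with the graph norm on $v$, is a bounded surjection onto the closed $(p+1,q+1)$-forms, and is therefore open. Thus the connecting map is a homeomorphism. The last assertion follows by iteration.
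\end{proof}

\subsection{A finiteness theorem}

Fix $k\ge1$ and $r=n-k$. Every $(n,k)$-form can be written uniquely as
$$u=\gamma\wedge\omega^k/k!,$$
where $\gamma$ is an $(r,0)$-form, equal to $*u$ up to a constant of modulus one. Let $\partial_c$ be the minimal closure of $\partial$. The operator $\dbar^*$ is the minimal closure of $-*\partial*$. Hence $u\in\dom(\dbar^*)$ if and only if $\gamma\in\dom(\partial_c)$, and then $\|\dbar^*u\|=\|\partial\gamma\|$.

The next lemma is a version of the familiar fact that harmonic $(n,k)$-forms come from holomorphic forms (see \cite{DPS}). The approximation is in the spirit of Straube \cite{St}.

\begin{lemma}\label{le:Boch}
If $u\in\dom(\dbar^*)$ and $\dbar u=0$, then $\|\dbar\gamma\|\le C\|\dbar^*u\|$.
\end{lemma}

\begin{proof}
Choose $v_j\in C_0^\infty(\Omega)$ with $v_j\to u$ and $\dbar^*v_j\to\dbar^*u$. Exhaust $\Omega$ by smooth pseudoconvex domains $\Omega_j\supset\operatorname{supp}v_j$. Let $u_j$ be the orthogonal projection of $v_j$ onto $\ker\dbar$ in $L^2_{n,k}(\Omega_j)$. Then $\|u_j-u\|_{\Omega_j}\le\|v_j-u\|$. Since $v_j-u_j\perp\ker\dbar$, the form $u_j$ lies in the domain of $\dbar^*$ on $\Omega_j$, and $\dbar^*u_j=\dbar^*v_j$.

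For $(n,k)$-forms the Bochner--Kodaira--Morrey--Kohn identity has no curvature term. With the density lemma of \cite{Ho}, it gives $\|\overline\nabla u_j\|_{\Omega_j}\le C\|\dbar^*v_j\|$. As $\omega$ is parallel, $|\dbar\gamma_j|\le C|\overline\nabla u_j|$. Now take weak limits.
\end{proof}

Suppose $\alpha\in\dom(\partial_c)$ and $\beta,\partial\beta\in L^2(\Omega)$. Approximating $\alpha$ by test forms, we get
\begin{equation}\label{eq:Leib}
\partial(1_\Omega\,\alpha\wedge\beta)=1_\Omega(\partial\alpha\wedge\beta\pm\alpha\wedge\partial\beta)\qquad\text{on }\CP^n .
\end{equation}
Let $u$ be as in Lemma \ref{le:Boch}, and consider the positive current $T_u=1_\Omega\, i^{r^2}\gamma\wedge\bar\gamma$ on $\CP^n$. It is real, so \eqref{eq:Leib} with $\alpha=\gamma$ and $\beta=\bar\gamma$ gives
\begin{equation}\label{eq:T}
\int T_u\wedge\omega^k=c\|u\|^2,\qquad \|dT_u\|_{L^1}\le C\|u\|\,\|\dbar^*u\| .
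\end{equation}

\begin{theorem}[\textbf{Finiteness}]\label{th:fin}
Suppose that $b\Omega$ supports no nonzero positive closed $(r,r)$-current. Then $H^{n,k}_{L^2}(\Omega)$ is Hausdorff and isomorphic to $\mathcal H=\ker\dbar\cap\ker\dbar^*$, and this space is finite dimensional.
\end{theorem}

\begin{proof}
Let $\|u_j\|=1$, $\dbar u_j=0$ and $\dbar^*u_j\to0$. We claim that a subsequence converges in norm. We may assume that $u_j\to u$ weakly, and then $u\in\mathcal H$. By interior ellipticity and Rellich's lemma, $v_j=u_j-u\to0$ in $L^2_{loc}(\Omega)$. By \eqref{eq:T}, a subsequence of $T_{v_j}$ converges to a positive closed current supported in $b\Omega$, with mass $c\lim\|v_j\|^2$. This current is zero, which proves the claim.

The claim shows that $\dim\mathcal H<\infty$, and that $\|u\|\le C\|\dbar^*u\|$ for $u\in\dom(\dbar^*)\cap\ker\dbar\cap\mathcal H^\perp$. Since $\ker\dbar\cap\mathcal H^\perp=(\ker\dbar^*)^\perp$, the operator $\dbar^*$ has closed range. Hence so does $\dbar$.
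\end{proof}

\subsection{Lower bounds for solutions}

Let $V\subset\Omega$ be open, and let $b=(b_1,\dots,b_r):V\to\C^r$ be a holomorphic submersion. Give its fibers $F_b$ the induced metric, and put $db=db_1\wedge\dots\wedge db_r$. For an $(n,j)$-form $f=db\wedge f'$, let $f_b$ be the pullback of $f'$ to $F_b$.

\begin{lemma}\label{le:fib}
Let $f$ be a smooth $(n,k)$-form on $\Omega$ and let $m\ge0$ be measurable. Suppose that whenever $m(b)>0$ there is a compactly supported Lipschitz function $X$ on $F_b$ with
$$\Big|\int_{F_b}Xf_b\Big|^2\ge m(b)\,\|dX\|^2_{L^2(F_b)}>0 .$$
Then every $L^2$ solution of $\dbar u=f$ satisfies $\|u\|^2\ge c_n\int m\,dV(b)$.
\end{lemma}

\begin{proof}
We may take $u$ to be the solution of least norm, which is smooth. Use a unitary coframe whose last $r$ elements annihilate the fiber. Restriction to the fiber only discards components of $u$, so Fubini's theorem gives $\|u\|^2\ge c\int\|u_b\|^2dV(b)$. By Stokes' theorem, $|\int Xf_b|=|\int dX\wedge u_b|\le C\|dX\|\,\|u_b\|$.
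\end{proof}

On $\C^k$ with the Fubini--Study metric, let $X_R$ equal $1$ for $|y|\le1$, $1-\log|y|/\log R$ for $1\le|y|\le R$, and $0$ for $|y|\ge R$. For $|y|\ge1$ we have $|d\log|y||^2\,\omega^k\le C|y|^{-2k}dV$. Hence
\begin{equation}\label{eq:cap}
\int X_R\,\omega^k\ge c,\qquad\|dX_R\|^2\le C/\log R\qquad(R\ge2).
\end{equation}

\section{Closed range on the Hartogs triangles}\label{sec:H}

Let $\hb^+=\{[Z_0:Z_1:Z_2]\mid|Z_1|<|Z_2|\}$, and define $\hb^-$ by the reverse inequality.

\begin{theorem}\label{th:Hartogs}
Every $(2,0)$-form $u\in\dom(\dbar)$ on $\hb^\pm$ satisfies $\|u\|\le C\|\dbar u\|$. In particular, $H^{2,1}_{L^2}(\hb^\pm)$ is Hausdorff.
\end{theorem}

\begin{proof}
We first show that for every $g\in L^2(\C)$,
\begin{equation}\label{eq:P1}
\int_\C|g|^2\,dA\le C\int_\C|g_{\bar z}|^2(1+|z|^2)^2\,dA .
\end{equation}
Assume that the right side is finite. Up to constants, the two integrals are the squared norms of $g\,dz$ and $\dbar(g\,dz)$ on $\CP^1\setminus\{\infty\}$. The point $\infty$ is removable. Indeed, a cutoff at distance $\eps$ from it has gradient bounded in $L^2$, while the norm of $g\,dz$ on the $\eps$-disc tends to zero. Now $\dbar$ is elliptic on $(1,0)$-forms on $\CP^1$, and there are no nonzero holomorphic $1$-forms. This gives \eqref{eq:P1}.

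In the coordinates $z=Z_0/Z_2$ and $w=Z_1/Z_2$, we have $\hb^+=\C\times\{|w|<1\}$. Write $u=f\,dz\wedge dw$. With $dV$ the Euclidean volume,
$$\|u\|^2=c\int|f|^2dV,\qquad\|\dbar u\|^2=c\int|\dbar f|^2_\omega\,dV .$$
The squared length of $\partial/\partial z$ is $(1+|w|^2)(1+|z|^2+|w|^2)^{-2}\le2(1+|z|^2)^{-2}$. Therefore $|\dbar f|_\omega^2\ge c|f_{\bar z}|^2(1+|z|^2)^2$. Apply \eqref{eq:P1} to $f(\cdot,w)$ for almost every $w$, and integrate in $w$. The domain $\hb^-$ is isometric to $\hb^+$.
\end{proof}

\begin{remark}
This contradicts Theorem 5.1 and Corollary 5.2 of \cite{Sh}. The gap is in the proof of Lemma 5.4 there. That proof solves $\dbar u=h\,\dbar\chi/P$, where $P$ is a homogeneous quadratic polynomial. The right side has values in $\cO(-2)$, but the hypothesis of the lemma concerns scalar forms. It remains true that $H^{2,1}_{L^2}(\hb^\pm)$ is infinite dimensional \cite{Sh,Ch}.
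\end{remark}

\section{$L^2$ existence on domains with continuous boundary}\label{sec:cont}

In this section $\Omega$ is pseudoconvex with continuous boundary. Put $\Omega^+=\CP^n\setminus\overline\Omega$. For smooth boundaries in $\CP^2$, the absence of positive closed currents on $b\Omega$ is known; see Sibony \cite{Sib}.

\begin{lemma}\label{le:top}
\begin{enumerate}
\item If $2r<n$, then $\overline\Omega$ supports no nonzero positive closed $(r,r)$-current.
\item If $2r=n$, then $\overline\Omega$ and $\CP^n\setminus\Omega$ cannot both support one.
\item $\Omega^+$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cutoff $\chi\ge0$ in a boundary chart. The time-one flow of $\chi\,\partial/\partial x_{2n}$ maps $\Omega$ into itself. It moves the boundary points where $\chi>0$ into $\Omega$ and fixes the others. Composing finitely many such maps gives a diffeomorphism $\Phi$, isotopic to the identity, with $\Phi(\overline\Omega)\subset\Omega$.

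Let $T\ne0$ be a positive closed $(r,r)$-current supported in $\overline\Omega$. Its class is a positive multiple of $[\omega^r]$, and is also represented by $\Phi_*T$, which has compact support in $\Omega$. Since $\Omega$ is Stein, the Andreotti--Frankel theorem gives
$$H^j_c(\Omega,\R)\cong H_{2n-j}(\Omega,\R)=0\qquad(j<n).$$
This proves (1). In (2), a second current supported in $\CP^n\setminus\Omega$ would have support disjoint from that of $\Phi_*T$. This would force $[\omega^r]^2=0$.

Finally, $H^1_c(\Omega,\R)=0$ implies that $\CP^n\setminus\Omega$ is connected. It is a topological manifold with boundary, so its interior $\Omega^+$ is connected.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}(1)}
By Lemma \ref{le:red} we may take $(p,q)=(n,k)$, with $2r\le n$. By Lemma \ref{le:top}, Theorem \ref{th:fin} applies. If $u\in\mathcal H$, then $T_u$ is closed by \eqref{eq:T} and is supported in $\overline\Omega$. When $2r<n$ this forces $u=0$. \qed

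\subsection{Proof of Theorem \ref{th:B}(2)}
Only the bidegree $(2,1)$ remains, and we must show that $\mathcal H=0$. The argument is of Castelnuovo--de Franchis type (compare \cite{NR}). We shall use the following fact:
\begin{equation}\label{eq:dens}
\alpha,\partial\alpha\in L^2(\CP^2)\ \text{ and }\ \alpha=0\text{ on }\Omega^+\quad\Longrightarrow\quad\alpha\in\dom(\partial_c).
\end{equation}
To see it, use a partition of unity, translate inward, and mollify.

Suppose $0\ne u=\gamma\wedge\omega\in\mathcal H$. Then $\partial_c\gamma=0$, and $\gamma$ is holomorphic by Lemma \ref{le:Boch}. Since $H^{0,1}(\CP^2)=0$, there is $F\in W^1(\CP^2)$ with $\partial F=1_\Omega\gamma$. The function $F$ is pluriharmonic on $\Omega$, and $\bar F$ is holomorphic on $\Omega^+$. Put
$$T=i\partial F\wedge\dbar\bar F,\qquad S=i\partial\bar F\wedge\dbar F,\qquad\Theta=i\,dF\wedge d\bar F .$$
The currents $T=T_u$ and $S$ are positive, and $T$ is closed. For $\theta\in C_0^\infty(\C)$, both $\Theta$ and $\theta(F)\Theta$ are closed, as one sees by approximating $F$ in $W^1$ by smooth functions.

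\smallskip
\emph{Step 1: the holomorphic $2$-form $\eta=\partial\bar F\wedge\gamma$ on $\Omega$ vanishes.}
The $(1,1)$-part of $\Theta$ is $T-S$. Hence $\partial\dbar S=0$. Regularize $T$ and $S$ by convolution on $U(3)$. We get smooth positive forms $T_\eps=c\omega+i\partial\dbar\phi_\eps$ and $S_\eps$, with $\partial\dbar S_\eps=0$. Thus $\int T_\eps\wedge S_\eps=c\int\omega\wedge S$. By Fatou's lemma,
$$\int_\Omega\eta\wedge\bar\eta=\int_\Omega T\wedge S<\infty .$$
For $\theta\in C_0^\infty(\C)$, the same approximation of $F$ gives $\partial(\theta(F)\partial F)=1_\Omega\,\theta_{\bar\zeta}(F)\,\eta$ on $\CP^2$. By \eqref{eq:dens}, $\theta(F)\gamma\in\dom(\partial_c)$. Since $\partial\bar\eta=0$, it follows that $\int_\Omega\theta_{\bar\zeta}(F)\,\eta\wedge\bar\eta=0$. Take $\theta=\bar\zeta\chi(\zeta/R)$ with $\chi=1$ near $0$, and let $R\to\infty$. We obtain $\eta=0$.

Consequently $\Theta=T-S$ and $\partial_c(\theta(F)\gamma)=0$. By \eqref{eq:Leib}, $\theta(F)T$ is closed for real $\theta$. Hence $\theta(F)S$ is closed as well.

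\smallskip
\emph{Step 2: $F$ is constant on $\Omega^+$.}
Suppose not. Then $F(\Omega^+)$ is open. Almost every $a\in F(\Omega^+)$ is a regular value of $F|_{\Omega^+}$ at which the finite measure $F_*((T+S)\wedge\omega)$ has finite upper density. Fix such an $a$, and let $\theta_\eps(\zeta)=\eps^{-2}\theta((\zeta-a)/\eps)$ with $0\le\theta\not\equiv0$.

Along a subsequence, $\theta_\eps(F)T$ and $\theta_\eps(F)S$ converge to positive closed currents $T_a$ and $S_a$. The first is supported in $\overline\Omega$. On $\Omega^+$ we have $S_a=c[\{F=a\}]$ with $c>0$.

By Siu's theorem \cite{Siu}, the set where the Lelong number of a positive closed current is at least $c$ is analytic. So there is an irreducible algebraic curve $A$, containing a piece of $\{F=a\}\cap\Omega^+$, along which $S_a$ has Lelong number at least $c$.

Near a point of $\Omega$ where $\gamma\ne0$, Step 1 gives $S\le CT$, and so $S_a\le CT_a$. Suppose $A$ contained such a point. Then Siu's theorem would show that $T_a$ has positive Lelong number along all of $A$. This is impossible, because $A$ meets $\Omega^+$. Hence $A\cap\Omega\subset\{\gamma=0\}$.

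Only countably many irreducible algebraic curves contain a one-dimensional component of $\{\gamma=0\}$. Each of them accounts for at most countably many values $a$. So for a suitable $a$ we have $A\cap\Omega=\emptyset$. The currents $T$ and $[A]$ now contradict Lemma \ref{le:top}(2).

\smallskip
Subtracting a constant, we may assume that $F=0$ on $\Omega^+$. By \eqref{eq:dens}, $\gamma=\partial_cF$, so $u$ lies in the range of $\dbar^*$. Since $\dbar u=0$, we get $u=0$, a contradiction. \qed

\section{Non-closed range for $\dbar$ on pseudoconvex domains}\label{sec:non}

In each example we find forms in the range of $\dbar$ all of whose solutions are much larger than the data. Most are built from a Bergman function of the base of a fibration, as in \cite{CS,Ch}.

\subsection{Proof of Theorem \ref{th:A}}
Let
$$\Omega=\{z\in\C^n\mid|z_1-1|<1,\ |z_1^{j-1}z_j|<1\ \text{ for }2\le j\le n\}.$$
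The map $(z_1-1,z_1z_2,\dots,z_1^{n-1}z_n)$ identifies $\Omega$ with the polydisc. By Lemma \ref{le:red}, it is enough to treat $(n,k)$-forms with $1\le k<n$. Put $r=n-k$, $b=(z_1,\dots,z_r)$, and
$$f=h\,db\wedge\omega^k,\qquad h=z_1^{\,n+r(r-1)/2}(z_1+\eps)^{-n-2}.$$
For fixed $z_1$, the points $(z_2,\dots,z_r)$ fill a set of volume $c|z_1|^{-r(r-1)}$. The fibers $F_b$ lie in linear subspaces and so have bounded volume. Therefore
$$\|f\|^2\le C\int_{\Re z_1>0}|z_1|^{2n}|z_1+\eps|^{-2n-4}dA\le C\eps^{-2}.$$
A constant multiple of $h\,db\wedge\partial\log(1+|z|^2)\wedge\omega^{k-1}$ solves $\dbar u=f$. Its length is at most $C|z||f|\le C|z_1|^{1-n}|f|$, so it is in $L^2$. Thus $f$ is in the range.

Suppose $|z_1-\eps|<\eps/2$. Then $1+|b|^2\le C\eps^{2-2r}$. In the coordinates $y=(z_{r+1},\dots,z_n)/\sqrt{1+|b|^2}$, the fiber $F_b$ carries the standard Fubini--Study metric and contains the ball $|y|<c/\eps$. By Lemma \ref{le:fib} and \eqref{eq:cap}, every solution satisfies $\|u\|^2\ge c\,\eps^{-2}\log(1/\eps)$. So the range is not closed.

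Now let $\Omega=\{\Re(z_1z_2)>0\}\subset\C^2$ and $\ell=z_1z_2$. The map $(z_1,\ell)$ identifies $\Omega$ with the product of $\C^*$ and a half plane. So $\Omega$ is pseudoconvex and has no nonzero $L^2$ holomorphic $2$-forms. The domain $\CP^2\setminus\overline\Omega=\{\Re\ell<0\}$ is pseudoconvex too.

Take $\chi\in C_0^\infty(\C^2)$ equal to $1$ on the unit bidisc, and put $u=\chi\,(\ell+\eps)^{-2}dz_1\wedge dz_2$. Since $\ell$ is a submersion on the support of $d\chi$, we have $\|\dbar u\|^2\le C\eps^{-2}$. On the other hand, $dz_1\wedge dz_2=z_1^{-1}dz_1\wedge d\ell$. Integrating over $|\ell|<|z_1|<1$ gives $\|u\|^2\ge c\,\eps^{-2}\log(1/\eps)$. As $u$ is the only $L^2$ solution for the datum $\dbar u$, the range is not closed. \qed

\subsection{Proof of Theorem \ref{th:B}(3)}
By Lemma \ref{le:red}, we need an example in bidegree $(n,k)$ whenever $n\ge3k\ge3$. It will be a thin tube around a product of domains like the one of Ohsawa \cite{Oh}, which was used in \cite{CS}.

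\smallskip
\emph{The base.}
Let $\mathbb T=\C^*/(y\sim2y)$ and $Y=(\mathbb T\times\CP^1)^k$, with coordinates $(y_j,\zeta_j)$. Put $\Gamma=\{\zeta=0\}$. Embed $Y$ in a projective space by a product of very ample bundles on its factors. The secant variety of $\Gamma$ has dimension at most $2k+1\le n$. The union of the tangent spaces of $Y$ along $\Gamma$ has dimension at most $3k\le n$. So a generic projection embeds a neighborhood of $\Gamma$ in $\CP^n$. After rescaling $\zeta$, we regard $Y_0=\{|\zeta_j|<2\ \text{for all }j\}$ as a locally closed submanifold of $\CP^n$.

Let $\ell_j=y_j\zeta_j$, which is defined up to a power of $2$. Put $\sigma_j=-\log|\zeta_j|$, $\sigma=\max\sigma_j$, and
\begin{align*}
D&=\{0<|\zeta_j|<1,\ |\arg\ell_j|<\pi/4\ \text{ for all }j\},\\
D'&=\{0<|\zeta_j|<2,\ |\arg\ell_j|<\pi/2\ \text{ for all }j\}.
\end{align*}
In the coordinates $(\zeta,\ell)$, both are products of punctured discs and annuli, so both are Stein. Let $E=\overline D\setminus D'$. This is the set of points of $\overline D$ at which some $\zeta_j$ vanishes.

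Let $\nu$ be the normal bundle of $D'$; its rank is $d=n-2k\ge k$. By the Docquier--Grauert--Siu theorem \cite[Theorem 3.3.3]{Fo}, there is a biholomorphism $\Psi$ from a neighborhood of the zero section of $\nu$ onto a neighborhood of $D'$ in $\CP^n$, equal to the identity on $D'$. We may assume that its image misses $E$.

Let $\Lambda\subset D'$ be the leaf on which every $\ell_j$ equals $\ell_*=e^{i\pi/4}$. It is a product of $k$ punctured discs. Both $\cO(1)$ and $TY$ are trivial on it, so $\nu|_\Lambda$ is stably trivial. Since $\Lambda$ retracts onto a real $k$-torus and $d\ge k$, the bundle $\nu|_\Lambda$ is topologically trivial. By Grauert's Oka principle it is holomorphically trivial.

By Cartan's theorems, there are finitely many holomorphic sections $s_a$ generating $\nu^*$ on $D'$ such that $s_1,\dots,s_d$ form a frame along $\Lambda$ and the others vanish on $\Lambda$. Put $\|w\|^2=\sum|s_a(w)|^2$.

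\smallskip
\emph{The domain.}
Let $\varphi>0$ be a convex increasing function on $[0,\infty)$ that is linear, with integer slope $m_R$, on each interval $I_R=[R^2,(R+1)^2]$, $R=0,1,\dots$. By choosing $\varphi(0)$ and the $m_R$ large, we can make $\varphi$ and $\varphi'$ exceed any given locally bounded function. Define
$$\cD=\Big\{w\in\nu|_D\ \Big|\ \log\|w\|+\sum_j\varphi(\sigma_j)<0\Big\},\qquad\Omega=\Psi(\cD).$$
The sets $\overline D\cap\{\sigma\le R\}$ are compact in $D'$. So for large $\varphi$, the map $\Psi$ is defined near the closure $\overline\cD$ in $\nu$, and $\Psi(w)$ lies within $e^{-\sigma}$ of the base point of $w$. Then $\overline\Omega=\Psi(\overline\cD)\cup E$. The defining function of $\cD$ is plurisubharmonic, so $\Omega$ is a Stein domain. Off $E$ its boundary is Lipschitz.

\smallskip
\emph{Continuity of the boundary.}
Cover $\overline D$ by finitely many charts $(y,\ell,w')$ of $\CP^n$ in which $Y_0=\{w'=0\}$. Let $x\in E$ and $J=\{j\mid\zeta_j(x)=0\}$. In one of these charts take a constant real vector $e=\sum e_j$, with $e_j$ tangent to the $j$th factor of $Y_0$, as follows. For $j\in J$ let $e_j=\partial/\partial\Re\ell_j$. For $j\notin J$ let $e_j$ point strictly inward across each face of the $j$th factor of $D$ that contains $x_j$.

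On $\overline D\setminus E$ near $x$, we have for $j\in J$
$$e\sigma_j=-\Re(1/\ell_j)\le-c,\qquad e(\arg\ell_j)=-\sin(\arg\ell_j)/|\ell_j| .$$
Transport $e$ to $\nu$ by $\Psi$. It is tangent to the zero section. So there is an increasing function $A$, depending only on $\Psi$, the $s_a$ and the charts, with the following property. On $\overline\cD$ we have $|e\log\|w\||\le C_eA(\sigma)$, and each of $e\sigma_j$ and $e(\arg\ell_j)$ differs from its value at the base point by at most $C_eA(\sigma)\|w\|$.

Choose $\varphi$ so that $Ae^{-\varphi}\to0$ and $\varphi'/(1+A)\to\infty$. Near $x$, the number $\sigma$ is large and equals some $\sigma_j$ with $j\in J$, while $\sigma_j$ is bounded for $j\notin J$. Hence, with one-sided derivatives at the corners of $\varphi$,
$$e\Big(\log\|w\|+\sum\varphi(\sigma_j)\Big)\le C_eA(\sigma)-c\varphi'(\sigma)+C<0 .$$
So near $x$, the vector $e$ points strictly inward across every face of $\cD$. It also decreases $\sigma_j$ for $j\in J$, so its trajectories do not run into $E$. Finally, it moves the points of $E$ into $D$.

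Thus $x'+\tau e\in\Omega$ for all $x'\in\overline\Omega$ near $x$ and all small $\tau>0$. In particular $x-\tau e\notin\overline\Omega$. It follows that each nearby line parallel to $e$ crosses $b\Omega$ exactly once near $x$. So $b\Omega$ is locally a closed bounded graph, hence a continuous one.

\smallskip
\emph{The range.}
Fix a large $R$, and work in the region where all $\sigma_j\in I_R$ and all $\ell_j$ are near $\ell_*$. Put
$$g_a=c_R\,s_a(w)(\zeta_1\cdots\zeta_k)^{-m_R},\qquad1\le a\le d,$$
with $c_R$ chosen so that $|g|=\|w\|e^{\sum\varphi(\sigma_j)}$ over $\Lambda$. There is a neighborhood $U_R$ of $(\ell_*,\dots,\ell_*)$ over which $(\ell,g,y)$ are coordinates, where $y_j=\ell_j/\zeta_j$, and over which the fibers of $\cD\to D$ lie between $\{|g|<1/2\}$ and $\{|g|<2\}$. Let $b=(\ell,g)$.

Fix a smooth retraction $\pi$ onto $Y_0$, defined near $\overline D$ in $\CP^n$. Let $x_j$ be the branch of $\log|y_j\circ\pi|$ that is close to $\sigma_j+\log|\ell_j|$. The forms $dx_j$ are bounded independently of $R$.

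Take a real $\chi_0\in C_0^\infty(-\frac12,\frac12)$, $\chi_0\not\equiv0$, and put $\chi(x)=\chi_0((x-x_R)/R)$, where $x_R$ is the midpoint of $I_R$. Take $\beta\in C_0^\infty(U_R)$ equal to $1$ near $(\ell_*,\dots,\ell_*)$. With $h=\prod_j(\ell_j-e^{i(\pi/4+\eps)})^{-2}$, define on $\Omega$
$$u=\beta h\,\chi'(x_1)\chi(x_2)\cdots\chi(x_k)\;db\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_k}{y_k}\wedge\dbar x_2\wedge\dots\wedge\dbar x_k,$$
and let $f=\dbar u$. The integral of $|h|^2$ over the part of $U_R$ where all $|\arg\ell_j|<\pi/4$ is comparable to $\eps^{-2k}$ for small $\eps$. Its portion on the support of $d\beta$ is $O(\eps^{2-2k})$. Therefore
$$\|f\|^2\le CR^{k-4}\eps^{-2k}+C_R\,\eps^{2-2k}.$$

Consider a fiber $F_b$ with $|g|<1/2$ and $\beta=1$, and let $X=\prod\chi(x_j)$. On this fiber, $x$ is uniformly close to $\log|y|$. By Stokes' theorem we may replace $x$ by $\log|y|$ in the integral of $Xf_b$, which gives
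$$\Big|\int_{F_b}Xf_b\Big|=(2\pi)^k|h|\,\Big|\int\chi\chi''\Big|\Big(\int\chi^2\Big)^{k-1}=c\,|h|R^{k-2}.$$
Parametrized by $\log y$, the fiber is uniformly close to a leaf $\{\ell=\text{const}\}$ of $D$, whose parametrization has bounded derivatives. By the Cauchy estimates, the support of $X$ in $F_b$ has volume $O(R^k)$. Hence $\|dX\|^2\le CR^{k-2}$.

By Lemma \ref{le:fib}, every solution of $\dbar u'=f$ satisfies $\|u'\|^2\ge cR^{k-2}\eps^{-2k}$ for small $\eps$. Letting $\eps\to0$, we see that the constant in an $L^2$ estimate would be at least $cR$ for every $R$. \qed

\subsection{Proof of Theorem \ref{th:C}}
Use homogeneous coordinates $[Z:W]$, with $Z\in\C^2$ and $W=(W_0,\dots,W_{n-2})$. The open set $\{Z\ne0\}$ is the total space of $N=\cO(1)^{n-1}$ over the line $\Gamma=\{W=0\}$.

\smallskip
\emph{A negative subbundle.}
Write the vectors of $E=\cO(-1)^2$ as pairs $v=(Z,\Xi)\sim(\lambda Z,\lambda^{-1}\Xi)$, with $\Xi\in\C^2$. Embed $E$ in $N$ by
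$$W=(Z_0^2\Xi_0,\ Z_0^2\Xi_1+Z_1^2\Xi_0,\ Z_1^2\Xi_1,\ 0,\dots,0).$$
This uses $n\ge4$. The quotient is $\nu=\bigoplus_{i=1}^{n-3}\cO(d_i)$, where $d_1=5$ and $d_i=1$ for $i>1$. The quotient map is
$$w=(Z_1^4W_0-Z_0^2Z_1^2W_1+Z_0^4W_2,\ W_3,\dots,W_{n-2}).$$
Put
$$|v|=|Z||\Xi|,\qquad\ell=Z_0\Xi_0+Z_1\Xi_1,\qquad t=\Re\ell,\qquad\varrho=|v|/|\ell|\ge1 .$$
Write $\ell^7=Z_1^4P+Z_0^4Q$, with $P$ and $Q$ of bidegree $(3,7)$ in $(Z,\Xi)$. For $\ell\ne0$, the formula
$$G(v)w=(Pw_1/\ell^7,\ 0,\ Qw_1/\ell^7,\ w_2,\dots,w_{n-3})$$
defines a right inverse of $N\to\nu$. Let $\Psi(v,w)=v+G(v)w$. In local trivializations, with $z$ a coordinate on $\Gamma$,
\begin{equation}\label{eq:G}
|G|\le C\varrho^7,\qquad|D_vG|\le C\varrho^7/|\ell|,\qquad|D_zG|\le C\varrho^8 .
\end{equation}
On $\{\ell\ne0\}\subset E\oplus\nu$, put $\|w\|^2=\sum|w_i|^2|Z|^{-2d_i}\varrho^{2d_i}$. Where $\Xi_0\ne0$, use the holomorphic functions $\xi=\Xi_1/\Xi_0$ and $g_i=w_i(\Xi_0/\ell)^{d_i}$. Then
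\begin{equation}\label{eq:w}
\|w\|^2=\sum|g_i|^2(1+|\xi|^2)^{d_i}.
\end{equation}
Thus $\log\|w\|$ is plurisubharmonic. So is $\log|v|$.

\smallskip
\emph{The domain.}
Choose a smooth, nondecreasing, unbounded function $a$ with $a',|a''|\le1/100$, such that $L(t)=e^{a(\log(1/t))}$ satisfies $L(t)^{14}\le\mu(t)/t$ for small $t$. To do so, join long constant stretches by copies of one slow step. Put
$$\lambda_1(t)=tL(t),\qquad\lambda_2(t)=tL(t)^{-8}.$$
Each $\log\lambda_i$ is concave in $t$, and $2/3\le t(\log\lambda_i)'\le2$. For small $t_0$, define
$$\cD=\{(v,w)\mid0<t<t_0,\ |v|<\lambda_1(t),\ \|w\|<\lambda_2(t)\},\qquad\Omega=\Psi(\cD).$$
The manifold $\{\ell\ne0\}\subset E\oplus\nu$ is a vector bundle over the product of $\C^*$ and the affine quadric $\{\ell=1\}\subset E$, so it is Stein. The set $\cD$ is connected and is defined in it by plurisubharmonic inequalities. Hence $\cD$ is Stein.

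We claim that $\Psi$ is injective on the larger set obtained by doubling $t_0$, $\lambda_1$ and $\lambda_2$. On that set $\varrho\le2L$, and $|Gw|\le Ct/L$ by \eqref{eq:G}. Suppose $\Psi(v,w)=\Psi(v',w')$. Then the base points agree, $w=w'$, and
$$|v-v'|\le C\big(t/L(t)+t'/L(t')\big).$$
For small $t_0$ it follows that $\Re\ell\ge t/2$ and $\varrho\le CL(t)$ on the segment $[v,v']$. By \eqref{eq:G} again, $|v-v'|\le CL(t)^{-1}|v-v'|$. So $v=v'$.

Hence $\Omega$ is a Stein domain. The length of $\Psi(v,w)$ is comparable to $|v|$, which lies between $t$ and $tL(t)$. Therefore $\overline\Omega\setminus\Gamma=\Psi(\overline\cD\cap\{t>0\})$.

The three faces of $\cD$ on which $t>0$ are smooth and meet transversally. Indeed, only the last involves $w$, and on a fiber of $E$ the forms $d|v|$ and $dt$ are independent when $|v|>t$. So $b\Omega\setminus\Gamma$ is Lipschitz.

\smallskip
\emph{The modulus of continuity.}
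Let $x\in\Gamma$. Near $x$, choose a holomorphic splitting $N=E\oplus\nu$. Trivialize the summands of $\nu$, and trivialize $E$ so that $\ell$ is a coordinate. In the resulting chart,
$$\Psi(z,v,w)=(z,\ v+G'(z,v)w,\ w),$$
where $G'$ satisfies \eqref{eq:G}. Let $s(z)\in E_z$ be the unit vector with $\ell=\langle\,\cdot\,,s(z)\rangle$, and let $e$ be the constant vector $s(x)$.

Consider a real vector $V=e+e'$, with $|e'|\le L(t)^{-14}$, at a point of $\overline\Omega\setminus\Gamma$. By \eqref{eq:G}, its preimage $(\dot z,\dot v,\dot w)$ under $\Psi$ satisfies
$$|\dot z|+|\dot w|\le CL^{-14},\qquad\dot v=e+O(L^{-1}).$$
Given a small $\delta>0$, we therefore have $|\dot v-s(z)|\le\delta$ near $x$. In particular $Vt\ge1/2$, and so $V\log\lambda_i\ge1/(3t)$. Since $\Re\langle s(z),v\rangle=t$, we also have
$$V\log|v|\le\frac t{|v|^2}+\frac\delta{|v|}+C,\qquad V\log|\ell|\ge\frac t{|\ell|^2}-\frac\delta{|\ell|}.$$
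As $t\le|\ell|\le|v|$, this gives $V\log\varrho\le2\delta/t+C$. Consequently
\begin{align*}
t\,V\log|v|&\le L^{-2}+\delta L^{-1}+Ct&&\text{on the face }|v|=\lambda_1,\\
t\,V\log\|w\|&\le10\delta+Ct+CL^{5-14+8}&&\text{on the face }\|w\|=\lambda_2 .
\end{align*}
Both right sides are less than $1/3$ near $x$. So $V$ increases $t$ and points strictly inward across both faces.

Start at a point $x'\in\Omega$ near $x$, and move along $e$ for time $\tau/2$. We stay in $\Omega$ and reach $t\ge\tau/4$. We may then move for time $\tau/2$ along any $e+e'$ with $|e'|\le L(\tau/4)^{-14}$. Thus $\Omega$ contains the open ball of radius $\frac\tau2L(\tau/4)^{-14}$ about $x'+\tau e$. By taking limits, the same holds for $x'\in\overline\Omega$.

As in the previous proof, $b\Omega$ is the graph of a continuous function $\phi$ in the direction $e$. Given two points at a small distance $d$, choose $\tau$ with $d=\frac\tau4L(\tau/4)^{-14}$. Then $d\le\tau/4$, and the values of $\phi$ at the two points differ by at most
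$$C\tau\le CdL(d)^{14}\le C\mu(d).$$

\smallskip
\emph{The range.}
Identify $\Omega$ with $\cD$. Put $b=(\ell,\xi,g)$ and
$$\gamma=(\ell+\eps)^{-2n}\,db,\qquad u=\gamma\wedge\partial\log\varrho^2,\qquad f=\dbar u .$$
Under the change $\xi'=1/\xi$, $g_i'=\xi^{d_i}g_i$, the form $db$ acquires the factor $-(\xi')^{n-1}$, because $\sum d_i=n+1$. So $\gamma$ is holomorphic on all of $\Omega$. Since $\gamma$ contains $d\xi$, the form $f$ is a constant multiple of $\gamma\wedge\omega_0$, where $\omega_0=i\partial\dbar\log|Z|^2$.

On a fiber $F_b$, use the coordinate $y=(Z_0\bar\xi-Z_1)/(Z_0+Z_1\xi)$. Then
$$\varrho^2=1+|y|^2,\qquad\omega_0=i\partial\dbar\log(1+|y|^2),\qquad F_b=\{\varrho<tL(t)/|\ell|\}.$$
By \eqref{eq:w}, for fixed $\ell$ the points $(\xi,g)$ fill a set of volume $c\lambda_2(t)^{2n-6}$. The integral of $|\partial\log\varrho^2|^2$ over a fiber is at most $C\log L(t)$. Hence $u\in L^2$.

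The form $\omega_0$ has rank one and is bounded on $\Omega$. So $\|f\|^2$ is at most $C$ times the mass of $\gamma\wedge\bar\gamma\wedge\omega_0$. Using $\lambda_2(t)\le\lambda_2(\eps)|\ell+\eps|^2/\eps^2$, we obtain
$$\|f\|^2\le C\int_{0<t<t_0}|\ell+\eps|^{-4n}\lambda_2(t)^{2n-6}\,dA(\ell)\le C\eps^{2-4n}\lambda_2(\eps)^{2n-6}.$$

If $\eps<t<2\eps$ and $|\Im\ell|<\eps$, then $F_b$ contains the disc $|y|\le L(2\eps)/2$. On a curve, $\|dX\|$ does not depend on the metric. So by Lemma \ref{le:fib} and \eqref{eq:cap}, every solution of $\dbar u'=f$ satisfies
$$\|u'\|^2\ge c\log L(2\eps)\ \eps^{2-4n}\lambda_2(\eps)^{2n-6}\ge c\log L(2\eps)\,\|f\|^2 .$$
Since $L(2\eps)\to\infty$ as $\eps\to0$, the range is not closed. \qed

\section{Open problems}\label{sec:open}

\begin{problem}[\textbf{H\"older Domains in $\CP^3$}]
Does $\dbar:L^2_{3,0}(\Omega)\to L^2_{3,1}(\Omega)$ have closed range on every pseudoconvex domain $\Omega\subset\CP^3$ with H\"older boundary?
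\end{problem}

The other bidegrees in $\CP^3$ are covered by Theorem \ref{th:B}(1). By Theorem \ref{th:fin}, the boundary of a counterexample would have to support a positive closed current of bidimension $(1,1)$.

\begin{problem}[\textbf{The Intermediate Bidegrees}]
Let $\Omega\subset\CP^n$ be pseudoconvex with continuous boundary. Is $H^{p,q}_{L^2}(\Omega)$ Hausdorff when $n/2<p-q<2n/3$? Does it vanish when $p-q=n/2$ and $n\ge4$?
\end{problem}

The first range is empty for $n=2,3,4,6$. In these dimensions Theorem \ref{th:B} decides the closed range question for continuous boundaries in every bidegree.

\end{document}
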